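\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\title[Minimal Salem numbers in odd characteristic]{Minimal Salem numbers on supersingular K3 surfaces in every odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
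\begin{abstract}
Let $\lambda_d$ be the smallest Salem number of degree $d$. For every $d$ and every odd prime $p$ we decide whether $\log\lambda_d$ is the entropy of an automorphism of a supersingular K3 surface in characteristic $p$. Brandhorst and Gonz\'alez-Alonso did this for $p=5$. The answer is given by splitting conditions on $p$, with exactly three exceptional pairs $(d,p)$. We also realize Lehmer's number on a K3 surface in the three characteristics $2,3,7$ in which this was open. The proofs translate obstructing roots into interlacing polynomials.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We call a real algebraic integer $\lambda>1$ a Salem number if $1/\lambda$ is among its conjugates and all the remaining ones have absolute value $1$. For even $d$ let $\lambda_d$ be the least Salem number of degree $d$, and $s_d$ its minimal polynomial. Thus $\lambda_{10}$ is Lehmer's number.

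The entropy of an automorphism of a projective K3 surface $X$ is the logarithm of its spectral radius on $\NS(X)$. This radius is $1$ or a Salem number of degree at most $22$. Over $\mathbb C$ the number $\lambda_d$ occurs exactly for $d\le12$ and $d=18$, by McMullen \cite{Mc} and, for $d=12$, Brandhorst and Gonz\'alez-Alonso \cite{BG}.

Say that $\lambda$ is \emph{realized in characteristic $p$} if $\log\lambda$ is the entropy of an automorphism of a supersingular K3 surface over an algebraically closed field of characteristic $p$. The main theorem of \cite{BG} is that in characteristic $5$ all $\lambda_d$ with $d\le22$ are realized except $\lambda_{18}$. The same paper realizes $\lambda_{18}$ in characteristic $11$. Its method uses integer programming, one characteristic at a time. Later Brandhorst and Elkies \cite{BE} obtained $\lambda_{10}$ on a K3 surface in each characteristic $p\neq2,3,7$. Their surface is supersingular when $p$ is not a square modulo $7$. Martin and Mezzedimi \cite{MM} obtained $\lambda_6$ on supersingular abelian surfaces for a set of primes of positive density.

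We settle the question for all degrees and all odd primes. Consider the following conditions on $p$.
\begin{itemize}
\item[(I)] Modulo $p$, $s_d$ has an irreducible reciprocal factor of degree at least $2$.
\item[(C$_m$)] Some power of $p$ is congruent to $-1$ modulo $m$.
\end{itemize}

\begin{theorem}\label{main}
Let $p$ be an odd prime. Then $\lambda_d$ is realized in characteristic $p$ if and only if $d\le22$ and the following holds.
\begin{center}\upshape
\begin{tabular}{ll}
\toprule
$d=2,4$ & no condition\\
$d=6$ & (I), (C$_7$), (C$_{11}$), (C$_{13}$) or $p\not\equiv1\bmod120$\\
$d=8$ & (I), (C$_8$), (C$_{11}$) or (C$_{20}$)\\
$d=10$ & (I), (C$_7$), (C$_{11}$) or (C$_{15}$)\\
$d=12$ & (I) or (C$_{12}$)\\
$d=14,16$ & (I)\\
$d=18$ & (C$_{12}$)\\
$d=20$ & (I) and $p\neq13,29$\\
$d=22$ & (I) and $p\neq7$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

By Chebotarev's theorem, each $\lambda_d$ with $d\geq6$ therefore fails to be realized for a set of primes of positive density. In characteristic $2$ we treat only Lehmer's number. This suffices to close the three cases listed as open in \cite[Remark 1.5]{MM}.

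\begin{theorem}\label{lehmer}
Lehmer's number is realized in characteristics $2$, $3$ and $7$. Hence, by \cite{BE}, in every characteristic there is a K3 surface with an automorphism of entropy $\log\lambda_{10}$.
\end{theorem}

As in \cite{BG}, the Torelli theorem reduces Theorem \ref{main} to a problem about lattices, and we use McMullen's twists, gluings and obstructing roots \cite{Mc2,Mc}. The difficulty is to control the obstructing roots for all $p$ at once. We attach to such a root an integer polynomial which interlaces the spectrum of $f+f^{-1}$. Its factors are cyclotomic or come from a smaller Salem number, so they belong to a short list that does not depend on $p$. Conversely, an interlacing polynomial often forces a root to exist, however the lattices are glued. Interlacing has been used to construct lattices and Salem numbers in \cite{BH,IT,MS}. For its relation to totally positive elements of trace one see \cite{Ya}.

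Sections \ref{s:lat}--\ref{s:glue} contain the tools. Necessity in Theorem \ref{main} is proved in Section \ref{s:nec} and sufficiency in Section \ref{s:suf}. The appendix deals with characteristic $2$.

\subsection*{Notation}
Put $y=x+x^{-1}$ and $T_j=x^j+x^{-j}\in\ZZ[y]$. Let $r=r_d\in\ZZ[y]$ be the minimal polynomial of $\tau=\lambda_d+\lambda_d^{-1}$, called the trace polynomial. Let $\Phi_n$ be the $n$-th cyclotomic polynomial and $\Psi_n$ the minimal polynomial of $2\cos(2\pi/n)$. We write $[n_1,\dots,n_k]=\Psi_{n_1}\cdots\Psi_{n_k}$. The \emph{angles} of a polynomial are the $\theta\in[0,180]$, in degrees, for which $2\cos\theta$ is a root. The absolute norm is $\Nm$.

\section{Lattices in number fields}\label{s:lat}

Integral lattices are even, root lattices are negative definite, and $A_L=L^\vee/L$. The \emph{mass} of a vector is $\mu(v)=-v^2/2$, so roots have mass $1$. We use freely the gluing theory of \cite{Ni} and Milgram's formula, by which the discriminant form determines the signature $n_+-n_-$ modulo $8$.

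Let $f$ be a semisimple isometry of $L$ whose characteristic polynomial has only the irreducible factors $s_d$ and $\Phi_n$. Let $x$ act as $f$. For $\rho=r$ or $\Psi_n$ put $P_\rho=s_d$ or $\Phi_n$, and
\[o_\rho=\ZZ[y]/\rho,\qquad O_\rho=\ZZ[x]/P_\rho .\]
Let $v_\rho$ be the component of $v\in L\otimes\QQ$ in $\ker\rho(y)$. Define $q_\rho(v)\in o_\rho\otimes\QQ$ by
\[-\tfrac12\langle av_\rho,v_\rho\rangle=\Tr\bigl(a\,q_\rho(v)\bigr)\qquad(a\in o_\rho).\]
Then $q_\rho(zv)=z\bar z\,q_\rho(v)$, where $\bar x=x^{-1}$.

\begin{lemma}\label{gv}
Let $v\in L$ be killed by a monic squarefree $Q\in\ZZ[y]$. There is a unique $g_v\in\ZZ[y]$ of degree less than $\deg Q$ with $q_\rho(v)=g_v/Q'$ for all $\rho\mid Q$. Its coefficient of $y^{\deg Q-1}$ is $\mu(v)$.
\end{lemma}
\begin{proof}
The series $-\frac12\sum_{j\geq0}\langle y^jv,v\rangle t^{-j-1}$ has integer coefficients. Its product with $Q(t)$ is a polynomial $g_v(t)$. Take residues.
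\end{proof}

Now let $\rho=r_d$ with $d\le22$, or $\rho=\Psi_n$ with $2\le\varphi(n)\le20$. Then $O_\rho$ is a principal ideal domain; see \cite{Mc} and \cite[\S5]{BG}. It is quadratic over $o_\rho$ with discriminant $y^2-4$, and at most one prime ramifies. The words split, inert and ramified refer to this extension. Condition (I) says that $o_r$ has an inert prime above $p$. For $p\nmid n$, condition (C$_n$) says the same of $o_{\Psi_n}$. An integral ideal is a \emph{norm} if every inert prime occurs in it to an even power.

A \emph{$\rho$-lattice} is a module $L=O_\rho e$ with an invariant rational form. Its \emph{level} is the fractional ideal $\fa=\rho'q_\rho(e)\,o_\rho$. By Euler's formula for the codifferent,
\[L^\vee=\fa^{-1}(x-x^{-1})^{-1}L .\]
More generally, let $Q$ be squarefree and have no root in common with $g\cdot(y^2-4)$. Then $\Lambda(Q,g)=\ZZ[x^{\pm1}]/Q$, with $q_\rho(1)=g/Q'$, is an even lattice whose discriminant group is its quotient by $g\cdot(x-x^{-1})$.

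An element of $o_\rho\otimes\QQ$ is \emph{admissible} if it is positive at all roots of $\rho$ in $(-2,2)$. Unless we say otherwise, $q_\rho(e)$ is assumed admissible. This means that $L$ is hyperbolic if $\rho=r$ and negative definite if $\rho=\Psi_n$.

\begin{lemma}\label{level}\leavevmode
\begin{enumerate}
\item Let $L$ have level $\fa$. If $\beta$ is admissible and $\rho'\beta$ generates $\fa$ times a norm, then $\beta=q_\rho(v)$ for some $v\in L$.
\item If a prime ramifies, every ideal is a level. Otherwise the levels are the ideals whose number of inert prime factors has a fixed parity. It is odd for $r_6,r_{14},r_{22},\Psi_{12},\Psi_{28}$ and even for $r_{10},r_{18},\Psi_{15},\Psi_{20},\Psi_{30}$.
\item Let $\rho$ have degree $k$ and discriminant $D$. If $q_\rho(v)$ is totally positive and $\nu=\Nm(\rho'q_\rho(v))$, then $\mu(v_\rho)\geq k(\nu/D)^{1/k}$.
\end{enumerate}
\end{lemma}
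\begin{proof}
(1) Choose $v$ such that $u=\beta/q_\rho(v)$ is a unit. It is a local norm at all places but at most one, so $u=z\bar z$ by Hasse's theorem. As $O_\rho$ is principal, $(z)=(w/\bar w)$ for some $w$. Then $u$ is the norm of the unit $z\bar w/w$.

(2) Consider the ray class field whose modulus consists of the real places in $(-2,2)$. It lies in the fraction field of $O_\rho$, because that field has class number one. So the ray class group is trivial if a prime ramifies. Otherwise it has order $2$ and counts inert primes. Each inert prime factor of $\fa$ contributes $4$ to the signature of $A_L$, and split primes contribute $0$. Milgram's formula gives the parity.

(3) This is the inequality of arithmetic and geometric means.
\end{proof}

For $r_4,r_6,r_8,r_{10}$ one has $D=13,229,1957,36497$.

Table \ref{t:res} lists the $n$ in the stated range for which $\Psi_n(\tau)$ is not a unit, and the ideal it generates. It is read off from the resultants of $r$ and $\Psi_n$. Here $\p_k$ is a maximal ideal of $\ZZ[y]$ of index $k$, or its image in some $o_\rho$. Split primes are marked $*$ and ramified primes $\dagger$; the others are inert.

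\begin{table}[ht]\small
\begin{tabular}{ccl}
\toprule
$d$&$\varphi(n)\le$&$n$: ideal\\
\midrule
6&12&$3,12,24$: $\p_2$;\ \ $6$: $\p_2^2$;\ \ $5,10,20$: $\p_4$;\ \ $8$: $\p_7$;\ \ $14$: $\p_{13}$;\ \ $21$: $\p_{41}$;\\
&&$22$: $\p_{23}^*$;\ \ $13$: $\p_{27}^*$;\ \ $28$: $\p_{29}^*$;\ \ $36$: $\p_{37}^*$\\
8&14&$2,6,18$: $\p_3^\dagger$;\ \ $8$: $\p_7$;\ \ $20$: $\p_{19}$;\ \ $28$: $\p_{27}$;\ \ $11$: $\p_{23}^*$;\ \ $15$: $\p_{31}^*$;\ \ $21$: $\p_{43}^*$\\
10&12&$4,12,36$: $\p_3$;\ \ $14$: $\p_{13}$;\ \ $26$: $\p_{25}$;\ \ $15$: $\p_{29}$;\ \ $22$: $\p_{23}^*$\\
12&10&$2,14$: $\p_7^\dagger$;\ \ $12$: $\p_{13}^*$;\ \ $30$: $\p_{31}^*$\\
14&8&$6,30$: $\p_5$;\ \ $7$: $\p_{13}$;\ \ $9$: $\p_{19}^*$;\ \ $20$: $\p_{41}^*$\\
16&6&$2,6,18$: $\p_3^\dagger$;\ \ $7$: $\p_{29}^*$\\
18&4&$8$: $\p_7$;\ \ $12$: $\p_{13}^*$\\
20&2&$2$: $\p_{11}^\dagger$\\
\bottomrule
\end{tabular}
\medskip\caption{The non-units $\Psi_n(\tau)$.}\label{t:res}
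\end{table}

Recall also that $\Psi_k$ is a unit modulo $\Psi_n$ unless $k/n$ or $n/k$ is a prime power. Write $\fl_\ell$ for the prime of $o_{\Psi_n}$ above $\ell$ when it is unique. We need the following cases.
\begin{itemize}
\item For $n=12$, $\Psi_3$ and $\Psi_6$ generate $\fl_2$, and $\Psi_4$ generates $\fl_3$.
\item For $n=15$, $\Psi_3$ generates $\fl_5$ and $\Psi_5$ generates $\fl_3$.
\item For $n=30$, $\Psi_6$ generates $\fl_5$.
\item For $n=20$, $\Psi_5$ and $\Psi_{10}$ generate $\fl_2$, and $\Psi_4$ generates $\fl_5$.
\end{itemize}
The last of these primes is split and all the others are inert.

\section{The Torelli theorem}\label{s:tor}

Let $p$ be odd. A \emph{supersingular K3 lattice} is a lattice $N$ of signature $(1,21)$ with $A_N\cong\FF_p^{2\sigma}$. By Milgram's formula $1\le\sigma\le10$, and $A_N$ has no totally isotropic subspace of dimension $\sigma$. We need two facts, which rest on the work of Ogus \cite{Og}.

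\begin{theorem}[{\cite[Corollary 3.7, Proposition 7.1, Theorem 7.4]{BG}}]\label{torelli}\leavevmode
\begin{enumerate}
\item An automorphism of a supersingular K3 surface $X$ acts on $A_{\NS(X)}$ with irreducible minimal polynomial.
\item Let $f$ be an isometry of a supersingular K3 lattice $N$ which preserves a Weyl chamber of the positive cone. Suppose that $f$ acts on $A_N$ as $\pm1$ or with irreducible characteristic polynomial. Then $(N,f)$ comes from an automorphism of a supersingular K3 surface.
\end{enumerate}
\end{theorem}

In \cite{BG} it is assumed that $p\geq5$, only because the crystalline Torelli theorem and the surjectivity of the period map are used in (2). For $p=3$ these are due to Bragg and Lieblich \cite{BL}.

\section{Positivity and interlacing}

Let $N$ be a hyperbolic lattice and $f$ an isometry with characteristic polynomial $s_d\,c$, where $c$ is a product of cyclotomic polynomials. Put $N_Q=\ker Q(y)$, $S=N_r$ and $C_n=N_{\Psi_n}$. A root $\delta\in N$ is \emph{crossing} if $q_r(\delta)$ is totally positive. The next lemma is a form of McMullen's criterion \cite[Theorem 2.2]{Mc}.

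\begin{lemma}\label{cross}
If $f$ preserves a chamber, there is no crossing root. If there is no crossing root, then $wf$ preserves a chamber for some $w$ in the Weyl group of $S^\perp$. The isometry $wf$ has spectral radius $\lambda_d$ and acts on $A_N$ as $f$ does.
\end{lemma}
\begin{proof}
The eigenvectors for $\lambda_d^{\pm1}$ span a plane. Call its intersection with the positive cone the axis. For a root $\delta\notin S^\perp$, the element $q_r(\delta)$ is admissible, and its value at $\tau$ is the mass of the projection of $\delta$ to the plane. So $\delta^\perp$ cuts the axis if $\delta$ is crossing, and misses it otherwise.

The closure of an invariant chamber contains both eigenvectors, hence the axis. This proves the first claim. If no root is crossing, the chambers whose closure contains the axis correspond to the Weyl chambers of $S^\perp$. They are permuted by $f$, and transitively by the Weyl group. That group acts trivially on $S$ and on $A_N$.
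\end{proof}

A monic $g\in\ZZ[y]$ \emph{interlaces} $Q$ if $\deg g=\deg Q-1$ and $g$ has a root in each \emph{gap}, that is, in each open interval between consecutive roots of $Q$.

\begin{proposition}\label{inter}
Let $\delta$ be a crossing root, $Q$ the minimal polynomial of $y$ on $\delta$, and $g=g_\delta$.
\begin{enumerate}
\item $g$ interlaces $Q$. Each irreducible factor of $g$ is some $\Psi_n$ or the trace polynomial of a Salem number less than $\lambda_d$.
\item If $\rho\mid Q$ and $N_\rho$ is a $\rho$-lattice, then $g$ lies in every prime which divides its level and does not contain $Q/\rho$.
\end{enumerate}
Conversely, if $r\mid Q$, $v\in N_Q$ and $g_v$ interlaces $Q$, then $v$ is a crossing root.
\end{proposition}
\begin{proof}
A monic $g$ of degree $\deg Q-1$ interlaces $Q$ exactly when $g/Q'$ is positive at all roots of $Q$. With Lemma \ref{gv} this gives the first statement and the converse. All roots of $g$ lie in $(-2,2]$, except possibly one in $(2,\tau)$. So Kronecker's theorem gives the rest of (1). For (2), the vector $(Q/\rho)\delta$ lies in $N_\rho$, and $\rho'q_\rho$ takes the value $(Q/\rho)g$ on it.
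\end{proof}

The Salem numbers below $1.3$ of degree at most $44$ are known \cite{MRW}. Table \ref{t:salem} contains all those of degree at most $22$ up to $\lambda_{12}$, followed by $\lambda_8$ and $\lambda_6$.

\begin{table}[ht]\footnotesize
\begin{tabular}{lp{4.4cm}p{5.2cm}}
\toprule
number&trace polynomial&angles (rounded)\\
\midrule
$1.1763$&$r_{10}=T_5+T_4-T_2-T_1-1$&62.8, 107.0, 137.3, 160.6\\
$1.1884$&$r_{18}=T_9-T_8+T_7-T_6-T_3+T_2-T_1+1$&24.4, 52.1, 69.3, 84.1, 105.6, 116.8, 141.2, 176.1\\
$1.2000$&$r_{14}=T_7-T_4-T_3+1$&29.2, 73.2, 96.8, 111.8, 134.3, 172.1\\
$1.2026$&$T_7-T_5-1$&34.4, 57.1, 92.4, 117.3, 156.5, 165.5\\
$1.2164$&$\sA=T_5-T_1-1$&66.7, 82.1, 125.1, 167.7\\
$1.2197$&$T_9-T_8-T_1+1$&27.6, 39.6, 63.2, 86.9, 102.7, 131.7, 143.1, 175.1\\
$1.2304$&$\sB=T_5-T_2-1$&55.6, 95.7, 129.7, 148.0\\
$1.2326$&$r_{20}=T_{10}-T_9-T_5+T_4-T_1+1$&20.4, 36.6, 63.7, 74.3, 87.8, 118.3, 134.1, 152.6, 162.8\\
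$1.2357$&$r_{22}=T_{11}-T_9-T_8+T_4+T_3-T_1-1$&15.2, 28.0, 61.5, 70.2, 91.2, 114.7, 126.7, 139.0, 154.21, 173.8\\
$1.2363$&$r_{16}=T_8-T_7-1$&32.5, 42.1, 75.2, 93.3, 122.2, 142.0, 169.9\\
$1.2407$&$r_{12}=T_6-T_5+T_4-T_3-1$&46.1, 70.9, 99.4, 115.6, 161.7\\
\midrule
$1.2806$&$r_8=T_4-T_1-1$&78.6, 110.3, 151.9\\
$1.4013$&$r_6=T_3-T_1-1$&97.3, 158.5\\
\bottomrule
\end{tabular}
\medskip\caption{Small Salem numbers.}\label{t:salem}
\end{table}

\begin{lemma}\label{list}
The following are all the polynomials $g$ that interlace $Q$. Each group is followed by the ideal generated by $g(\tau)$.
\begin{center}\upshape\small
\begin{tabular}{ll}
\toprule
$Q$&$g$\\
\midrule
$r_{12}$&$[1,4,7]$, $[3,4,6,10]$, $[5,6,10]$, $[4,16]$, $[4,6,18]$, $[22]$: $1$\\
$r_{12}\Psi_2$&$[3,6,24]$: $1$;\ \ $[13]$: $\p_{25}$\\
$r_{14}$&$[10,30]$, $[3,4,6,18]$, $[3,6,24]$: $\p_5$;\ \ $[7,14]$, $[1,3,4,7]$: $\p_{13}$\\
$r_{16}$&$[1,3,8,9]$, $[4,8,10,12]$, $[5,10,14]$, $[10]\sA$, $[1,4,11]$, $[4,26]$, $[4,28]$: $1$;\\
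&$[6,9,18]$: $\p_3^2$;\ \ $[6,10,30]$: $\p_3\p_{31}^*$;\ \ $[4,10,20]$: $\p_{19}$\\
$r_{16}\Psi_2$&$[48]$ (the ideal is not needed)\\
$r_{20}$&$[1,3,5,9,10]$, $[5,6,10,30]$: $1$;\ \ $[1,5,7,14]$: $\p_{13}$;\ \ $[38]$: $\p_{37}$\\
$r_{20}\Psi_2$&$[3,7,21]$, $[7,12]\sA$: $\p_{13}$;\ \ $[5,15,30]$: $\p_{29}$\\
$r_{22}$&$[1,3,5,8,16]$, $[8,40]$, $[8,18]\sA$: $\p_7$;\ \ $[1,3,17]$: $\p_{16}$;\ \ $[50]$: $\p_{49}$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
A factor of $g$ is some $\Psi_n$ with $\varphi(n)\le20$, or appears in Table \ref{t:salem}. Its roots lie in distinct gaps, and the sets of gaps occupied by the factors partition the set of all gaps. It is quickest to start from the following gap, which only the listed factors can occupy.
\begin{center}\small
\begin{tabular}{lll}
$d=12$&$(99.4,115.6)$&$n=7,10,13,16,18,22,24$\\
$d=14$&$(96.8,111.8)$&$n=7,10,18,24$\\
$d=16$&$(32.5,42.1)$&$n=9,10,11,21,26,28,48$\\
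$d=20$&$(152.6,162.8)$&$n=7,9,16,20,30,38,54$, and $r_{10}$\\
$d=22$&$(61.5,70.2)$&$n=11,16,17,21,26,28,36,40,50$, and $r_{10}$, $\sA$
\end{tabular}
\end{center}
Filling the other gaps gives the list. For example, number the gaps of $r_{22}$ from $0$ to $9$, starting at $\tau$. Then $\Psi_{16}$ occupies $\{1,3,5,9\}$. The factors avoiding these gaps have $n=1,3,4,5,6,8,12$ and occupy $\{0\}$, $\{6\}$, $\{4\}$, $\{4,8\}$, $\{2\}$, $\{2,7\}$, $\{2,8\}$. So the only completion is $[1,3,5,8,16]$. The ideals are found from the resultants.
\end{proof}

An irreducible factor $h$ of $r$ modulo an odd prime $p$ is inert exactly when $h(2)h(-2)$ is a non-square modulo $p$. This gives the following \emph{parity rule}: a factor $H$ of $r$ modulo $p$ for which $H(2)H(-2)$ is a non-square has an inert factor. The value $r(2)r(-2)$ is $-3$ for $d=8,16$, it is $-7$ for $d=12$, $-11$ for $d=20$, and $1$ for $d=10,14$.

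\section{Gluing}\label{s:glue}

In this section and the next, $(N,f)$ comes from an automorphism of entropy $\log\lambda_d$ of a supersingular K3 surface in odd characteristic $p$. Let $R$ be the minimal polynomial of $y$ on $N$, and let $R_0$ be $R$ with the factors $\Psi_1,\Psi_2$ removed. A factor $\rho$ of $R$ is \emph{single} if $P_\rho$ occurs once in $s_d\,c$. If $\rho\mid R_0$ is single, then $N_\rho$ is a $\rho$-lattice, whose level we call $\fa_\rho$.

Let $m$ be the order of $f$ on $A_N$. By Theorem \ref{torelli}(1), the annihilator $\fm\subset\ZZ[y]$ of $A_N$ is a maximal ideal. It contains a factor of $R$, and it contains $\Psi_n$ only if $n=mp^k$. If $m\le2$, then $f$ acts on $A_N$ by a sign $\epsilon$. If $m\geq3$, then (C$_m$) holds and $\fm$ is inert. So if $m\geq3$ and $r\in\fm$, then (I) holds.

\begin{lemma}\label{glue}
Let $\rho\mid R_0$ be single. The following hold locally at a maximal ideal $\fn\ni\rho$ of $\ZZ[y]$.
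\begin{enumerate}
\item If $\fn\neq\fm$, then $(y^2-4)\fa_\rho$ divides $R/\rho$.
\item If $\fn\neq\fm$ or $m\le2$, then $\fa_\rho$ divides $R_0/\rho$, and the projection of $N_{R_0}$ contains $\fa_\rho^{-1}N_\rho$. If $\fa_\rho=(R_0/\rho)$, then the same equality holds for every single factor of $R_0$ in $\fn$.
\item If $\fn=\fm$, $m\geq3$ and no other factor of $R$ lies in $\fm$, then $\fa_\rho=\fm$.
\end{enumerate}
Moreover:
\begin{enumerate}\setcounter{enumi}{3}
\item Suppose $m\le2$ and no factor of $R_0$ lies in $\fm$. Then $T=\ker(f-\epsilon)$ has rank at least $2$. If the rank is $2$, then $-\det T/p^2$ is a non-square modulo $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lattice $N^\vee$ projects onto $N_\rho^\vee$, which has level $\fa_\rho^{-1}(y^2-4)^{-1}$. In (1) we have $N=N^\vee$ locally, so Lemma \ref{gv} gives the claim.

In (2) we have $(f-f^{-1})N^\vee\subset N_{R_0}$ locally. This module projects onto $\fa_\rho^{-1}N_\rho$, of level $\fa_\rho^{-1}$. Lemma \ref{gv} with $Q=R_0$ gives the divisibility. Equality holds exactly when this module contains a vector $w$ with $g_w\notin\fn$, and that condition does not involve $\rho$.

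In (3) and (4), $N$ coincides at $\fm$ with $N_\rho$ or with $T$. If $T$ has rank $2$, then $A_N$ is an anisotropic plane.
\end{proof}

We often use (1) in the following weak form: if $\fn\neq\fm$ is the ramified prime of a single factor, then $\fn$ contains another factor of $R$. For instance, a single $\Phi_{11}$ requires $\Phi_1$.

The next lemma produces roots without any knowledge of the glue maps.

\begin{lemma}\label{build}
Let $Q=\rho_1\cdots\rho_t$ divide $R$, with $\rho_2,\dots,\rho_t$ single. Let $M_i$ be the projection of $N_Q$ to $N_{\rho_i}\otimes\QQ$, and $\fb_i=P_{\rho_1}\cdots P_{\rho_{i-1}}O_{\rho_i}$. Let $g\in\ZZ[y]$, and suppose that each $M_i$ contains a vector $v_i$ with $q_{\rho_i}(v_i)=g/Q'$. For $i\geq2$ suppose that $g$ is prime to $\fb_i$ and that
\[U_i=\{z\in O_{\rho_i}/\fb_i: z\bar z=1\}\]
consists of the classes of the $\pm x^j$. Then $g_w\equiv g\bmod Q$ for some $w\in N_Q$.
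\end{lemma}
\begin{proof}
Start with a lift $w\in N_Q$ of $v_1$. Suppose $g_w\equiv g$ modulo $\rho_1\cdots\rho_{i-1}$. The function $Q'q_{\rho_i}$ is integral on $M_i$ and $g$ is prime to $\fb_i$. Hence $v_i$ generates $M_i/\fb_iM_i$, and $w_{\rho_i}\equiv zv_i$ for some $z$. Then $z\bar zg\equiv g_w\equiv g$ modulo $\fb_i$, so $z\equiv\pm x^j$. Subtract a suitable element of $P_{\rho_1}\cdots P_{\rho_{i-1}}N_Q$ from $w$. This makes $w_{\rho_i}=\pm x^jv_i$ and leaves the earlier components unchanged.
\end{proof}

If $\fb_i=\p^aO_{\rho_i}$ and $k=\Nm\p$, then $U_i$ has order $(k+1)k^{a-1}$ for inert $\p$, order $(k-1)k^{a-1}$ for split $\p$, and order $2k^a$ for ramified $\p$ of odd norm.

The \emph{standard situation} is the following. All $\rho_i$ are single factors of $R_0$, and $\fa_{\rho_i}=(Q/\rho_i)\fc_i$ with $\fc_i$ prime to $Q/\rho_i$. Each maximal ideal containing two of the $\rho_i$ contains no other factor of $R_0$ and falls under Lemma \ref{glue}(2). Then $M_i$ has level $\fc_i(Q/\rho_i)^{-1}$. If $g$ interlaces $Q$ and generates $\fc_i$ times a norm in $o_{\rho_i}$, then $v_i$ exists by Lemma \ref{level}(1).

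\begin{proposition}\label{rows}
No row of Table \ref{t:obs} occurs in the standard situation. In that table $\fa$ is the level of $S$, and $\fc$ is the ideal $\fc_i$ of the cyclotomic factors, which is $1$ if the entry is blank.
\end{proposition}

\begin{table}[ht]\footnotesize
\begin{tabular}{clllll}
\toprule
$d$&$\fa$&$Q$, in order&$\fc$&$g$&$|U_i|$\\
\midrule
6&$\p_2$ or $\p_2^3$;\ $\p_4$;\ $\p_7$&$r$&&$[3,6]$;\ $[5]$;\ $[8]$&\\
&$\p_{41}$&$r\Psi_{21}$&&$[15,30]$&42\\
&$\p_2\p_{23}$&$r\Psi_{22}$&&$[1,3,4,16]$&22\\
&$\p_{13}$&$r\Psi_{14}$&$1$ or $2$&$[1,4,7]$&14\\
&$\p_2\p_{13}$ times $\p_4$;\ $\p_7$;\ $\p_2$&$r\Psi_{14}$&&$[1,3,4,n]$, $n=5;8;12$&14\\
&$\p_2^2\p_4$&$r\Psi_5$;\ $r\Psi_{10}$&&$[3,4,12]$;\ $[6,18]$&5\\
&$\p_2^2\p_4$;\ $\p_2^2\p_7$&$r\Psi_6$&&$[1,5]$;\ $[4,8]$&6\\
&$\p_2^2\p_7$;\ $\p_2\p_4\p_7$&$r\Psi_8$&$1$ or $\fl_2$&$[3,4,12]$;\ $[1,3,5]$&8\\
&$\p_4^2\p_7$&$r\Psi_8$&&$[5,10]$&8\\
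&$\p_2\p_4^2$&$\Psi_5\Psi_{10}r$&&$[1,3,4,7]$&5, 20\\
&$\p_2^3\p_4^2$&$r\Psi_6\Psi_3$&&$[5,10]$&6, 6\\
&$\p_2^4\p_4$;\ $\p_2^4\p_7$&$r\Psi_6\Psi_3\Psi_{12}$&&$[1,5,7]$;\ $[8,16]$&6, 6, 12\\
\midrule
8&$1$ or $\p_3$;\ $\p_7$&$r$&&$[18]$;\ $[4,8]$&\\
&$\p_{23}$&$r\Psi_{11}$&&$[1,3,4,5,7]$&22\\
&$\p_{19}$&$r\Psi_{20}$&$\fl_2$&$[1,3,5,7]$&20\\
&$\p_{31}$ or $\p_3\p_{31}$;\ $\p_7\p_{31}$&$r\Psi_{15}$&&$[6,9,18]$;\ $[1,4,7,8]$&30\\
&$\p_3\p_7$&$r\Psi_8$&$1$ or $\fl_2$&$[3,4,6,12]$&8\\
&$\p_3^2\p_7$&$r\Psi_8$&&$[3,6,18]$&8\\
\midrule
10&$1$ or $\p_3^2$&$r$&&$[3,4,12]$&\\
&$\p_{23}$&$r\Psi_{22}$&&$[1,3,5,7,10]$&22\\
&$\p_3\p_{13}$&$r\Psi_{14}$&&$[1,3,4,5,8]$&14\\
\midrule
12&$1$&$r$&&$[22]$&\\
&$\p_7$&$r\Psi_{14}$&&$[1,3,4,5,6,10]$&14\\
&$\p_{31}$&$r\Psi_{30}$&&$[1,3,4,5,16]$&30\\
&$\p_{13}$&$r\Psi_{12}$&$\fl_2$;\ $\fl_3$&$[6,9,18]$;\ $[1,4,7,8]$&12\\
\midrule
18&$1$&$r$&&$[5,6,10,18]$&\\
&$\p_{13}$&$r\Psi_{12}$&$\fl_3$&$[4,14,28]$&12\\
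\bottomrule
\end{tabular}
\medskip\caption{Configurations with a crossing root. Semicolons separate parallel cases.}\label{t:obs}
\end{table}

\begin{proof}
In each row $g$ interlaces $Q$ by Table \ref{t:salem}. By Table \ref{t:res} and the remarks after it, $g$ generates the required ideals and is prime to the $\fb_i$. The number of distinct classes $\pm x^j$ equals the listed order of $U_i$. For $\rho_i=\Psi_n$ this is a count of roots of unity. For $r_6$ modulo $\p_4^2$ it holds because $x^5\not\equiv\pm1$. Lemma \ref{build} and Proposition \ref{inter} give a crossing root, contrary to Lemma \ref{cross}.
\end{proof}

For repeated cyclotomic factors we need one more lemma. Recall that a positive binary hermitian form over $\ZZ[\zeta_3]$ of determinant $\Delta$ has a basis with values $a\le a'$ and off-diagonal entry $b$ such that
\begin{equation}\label{red}
|b|^2\le a^2/3,\qquad \Delta=aa'-|b|^2\geq2a^2/3 .
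\end{equation}

\begin{lemma}\label{two}
Let $C_n$ have rank two over $O=\ZZ[\zeta_n]$, and let $A_{C_n}\cong O/\pi\oplus H$ with $\pi$ real and totally positive, as in one of the lines below. Then the preimage $M\subset C_n^\vee$ of $O/\pi$ contains a $\Psi_n$-lattice of level $\fc/\pi$.
\begin{center}\upshape
\begin{tabular}{llll}
$n=6$,&$\pi=4$,&$(x+1)H=0$:&$\fc=1$;\\
$n=8$,&$\Nm\pi=7$,&$|H|$ divides $16$:&$\fc=\fl_2$;\\
$n=12$,&$\Nm\pi=13$,&$H=0$:&$\fc=\fl_2$ or $\fl_3$;\\
$n=14$,&$\Nm\pi=13$,&$(x+1)H=0$:&$\fc=2$.
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Let $L$ be $M$ with $q=q_{\Psi_n}$ multiplied by $\pi$. It is even, and $A_L\cong A_{C_n}$ as a module. We need $v\in L$ such that $Ov$ has level $\fc$. We use the bounds $\gamma_8=2$ and $\gamma_{12}<2.6$ for Hermite's constants \cite[Chapter 1]{CS}. They give a root in rank $8$ if the determinant is less than $256$, and in rank $12$ if it is $169$.

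For $n=6$ the mass form has $\Delta=4$ or $4/3$. By \eqref{red}, either $a=1$, or $a=a'=2$ and $b=0$. In the second case the $2$-part of $A_L$ would not be $O/4$.

For $n=12$, $L$ has a root. Its level is generated by a polynomial interlacing $y^2-3$, that is, by $y$ or $y\pm1$.

For $n=8$, the form $q$ is similar to the norm form of a quaternion algebra over $\QQ(\sqrt2)$. This algebra ramifies at both real places, at $\pi$, and at no other odd prime. So it ramifies at $\fl_2$. Enlarge $L$ at $2$ to the set $L'$ of all vectors with $\Psi_8'q$ integral. At $2$ this is the maximal order, so $\det L'=4\cdot49$ and $[L':L]\le2$. Hence $L'$ has a root $e$, of level $1$ or $\fl_2$. In the second case $e/(1-x)\in L'$. So $L'$ has a vector of level $1$, and its product with $1-x$ lies in $L$.

For $n=14$, Milgram's formula shows that $H$ is zero or a hyperbolic plane over $\FF_7$. So $L$ has index $1$ or $7$ in an $O$-lattice $L'$ of determinant $169$. Let $e\in L'$ be a root. Its level is $1$ by Lemma \ref{level}(3). The complement $Oe'$ of $Oe$ has level $\pi$. Choose a seventh root of unity $\zeta$ such that $3-2\zeta-2\bar\zeta$ generates $(\pi)$. By Lemma \ref{level}(1) we may assume $q(e')=(3-2\zeta-2\bar\zeta)q(e)$. After a change of sign of $e'$, the lattice $L'$ contains the seven vectors $(e+\zeta^je')/(1-\zeta)$. These and $\frac12(1+\sqrt{-7})e$ have level $2$, and they represent all eight lines of $L'/(1-\zeta)L'$. One of them lies in $L$.
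\end{proof}

In these cases Lemma \ref{build} applies with $\rho_1=\Psi_n$ and $\rho_2=r$. So the rows of Table \ref{t:obs} with $Q=r\Psi_n$ and the stated $\fc$ remain impossible.

\section{Realizability conditions}\label{s:nec}

We prove that the conditions of Theorem \ref{main} are necessary. Let $\fa$ be the level of $S$. References (1)--(4) are to Lemma \ref{glue}, and ``parity'' refers to Lemma \ref{level}(2). By (2), unless $m\geq3$ and $r\in\fm$,
\begin{equation}\label{div}
\fa\ \text{ divides }\ \textstyle\prod\Psi_n(\tau),\quad\text{the product over the }n\geq3\text{ with }\Phi_n\mid c .
\end{equation}
In particular \eqref{div} holds if (I) fails. Since $\deg c=22-d$, Table \ref{t:res} leaves few possibilities for $\fa$. The levels of the $C_n$ are then restricted by (2).

\begin{proposition}
The conditions are necessary for $d\geq14$.
\end{proposition}
\begin{proof}
Let $d\neq18$ and suppose that \eqref{div} holds. We cannot have $d=16$ and $c=\Phi_7$, nor $d=14$ and $c=\Phi_6\Phi_9$: in both cases the conclusion of (1) fails at two maximal ideals. So $\fa\in\{\p_5,\p_{13}\}$ for $d=14$, $\fa\mid\p_3$ for $d=16$, and $\fa=1$ for $d=20,22$. For $d=22$ this violates parity. In the other cases Lemmas \ref{list} and \ref{level}(1) give a crossing root in $S$. Hence $m\geq3$ and $r\in\fm$, and (I) holds.

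For $d=20,22$ it follows that $\fa=\fm$. We have the factorizations into irreducibles
\begin{align*}
r_{22}&\equiv(y-4)(y^2+y+3)(y^8+3y^7+5y^6+y^5+6y^4+3y^3+3)&&\bmod7,\\
r_{20}&\equiv(y+5)(y^3-6y^2+3y-2)(y^6+4y^4-3y^2-5y-4)&&\bmod13,\\
r_{20}&\equiv(y+8)(y^9-9y^8+4y^7+6y^6-13y^5\\
&\hspace{3.2cm}-11y^4+10y^3+13y^2+4y+11)&&\bmod29.
\end{align*}
The only inert primes here are $\p_7,\p_{49}$ for $d=22$ and $\p_{13},\p_{29}$ for $d=20$. For the first three, Lemma \ref{list} again gives a crossing root in $S$.

For $\p_{29}$, the lattice $S^\perp$ is binary of determinant $11$, and its dual has a vector $v$ of mass $1/11$. Take $g=[5,15,30]$ and $Q=r\Psi_2$. By Lemma \ref{level}(1) there is $u\in(x+1)^{-1}S$ with $q_r(u)=g/Q'$. Its mass is $10/11$. So one of $u\pm v$ lies in $N$, and it is a crossing root.

Let $d=18$. By (1), $c\neq\Phi_8$. If $r\in\fm$, then $\fa$ has exactly one inert factor, against parity. So $\fa\mid\p_{13}$, and Table \ref{t:obs} gives $\fa=\p_{13}$. Thus $c=\Phi_{12}$ and $\Psi_{12}\in\fm$. Either $m=12$ and (C$_{12}$) holds, or $p=3$ and we are in the last row of Table \ref{t:obs}.
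\end{proof}

\begin{proposition}
The conditions are necessary for $d=10$ and $d=12$.
\end{proposition}
\begin{proof}
Suppose the condition fails for $d=10$. Then $p\geq11$. By \eqref{div} and parity, $\fa$ is $1$, $\p_3^2$, $\p_{23}$, $\p_3\p_{13}$ or $\p_3\p_{29}$. In the first four cases we are in Table \ref{t:obs}. In the last, parity requires a second inert prime in the level of $C_{15}$. This forces $c=\Phi_{15}\Phi_4\Phi_3$, and (1) fails for $\Psi_4$.

Suppose the condition fails for $d=12$. By the parity rule $p=7$ or $p$ is a square modulo $7$. So $p\geq7$ and $m\neq12,14$. Now $\fa$ is $1$, $\p_7$, $\p_{31}$, $\p_{13}$ or $\p_7\p_{13}$. The first two are in Table \ref{t:obs}. If $\fa=\p_{31}$, then $c\neq\Phi_{30}\Phi_6$ by (1). So $C_{30}$ has level $\p_{31}$ by parity, and we are in the table.

Let $\p_{13}\mid\fa$. If $\Psi_{12}$ is single, parity shows that the level of $C_{12}$ is $\p_{13}$ times $\fl_2$, $\fl_3$ or $\fl_2^2\fl_3$. So $c$ is divisible by $\Phi_3$, $\Phi_4$ or $\Phi_6$, and $\fa=\p_{13}$. The first two cases are in the table. The third needs $c=\Phi_{12}\Phi_3\Phi_4\Phi_6$, against (1). If $\Phi_{12}^2\mid c$, then by (1) the remaining factors of $c$ are linear. Then Lemma \ref{two} applies.
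\end{proof}

\begin{proposition}
The condition is necessary for $d=8$.
\end{proposition}
\begin{proof}
Suppose it fails. By the parity rule and Table \ref{t:res}, $p\equiv1\bmod3$ and $p\geq13$. So $m$ is not divisible by $3$, $8$, $11$ or $20$. By (1), if $\p_3^a\mid\fa$ with $a\geq0$, then at least $a+1$ of $\Phi_2,\Phi_6,\Phi_{18}$ divide $c$.

First, $c$ is not $\Phi_2^2$ times $\Phi_{21}$, $\Phi_{28}$ or $\Phi_6^3\Phi_{18}$ with $m=2$. Indeed, let $\chi$ be the characteristic polynomial on $T^\perp$. Modulo squares, $\det T=|\det T^\perp|=|\chi(1)\chi(-1)|=3$. This contradicts (4).

If $\p_{43}$ or $\p_{27}$ divides $\fa$, then $c$ is $\Phi_{21}$ or $\Phi_{28}$ times a quadratic divisible by $\Phi_2$ or $\Phi_6$. Parity for $C_{28}$ excludes $m=28$. By (4) we are in a case just excluded.

If $\p_{23}\mid\fa$, then $\Phi_{11}\Phi_1\mid c$. The case $\fa=\p_3\p_{23}$ needs $c=\Phi_{11}\Phi_1\Phi_2\Phi_6$, against (4). So $\fa=\p_{23}$.

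If $\p_{19}\mid\fa$, then by parity $\fl_2$ divides the level of $C_{20}$. So $c/\Phi_{20}$ is divisible by $\Phi_5\Phi_1$ or $\Phi_{10}\Phi_2$. Hence $\fa=\p_{19}$ and $C_{20}$ has level $\p_{19}\fl_2$.

If $\p_{31}\mid\fa$, then $\fa/\p_{31}$ is $1$, $\p_3$ or $\p_7$. By (1), $c\neq\Phi_{15}\Phi_3\Phi_5$, so $C_{15}$ has level $\p_{31}$ by parity. These three cases are in Table \ref{t:obs}.

It remains to treat $\fa\mid\p_3^2\p_7$. The table covers $1$, $\p_3$, $\p_7$, $\p_3^2\p_7$, and $\p_3\p_7$ with $\Psi_8$ single. Suppose $\fa=\p_3\p_7$ and $\Phi_8^2\mid c$. Then $\Phi_6\mid c$, so $\ker(f^4-1)$ has rank at most $4$. The $2$-part of $A_{C_8}$ is glued to this lattice and is killed by $(f^4+1)-(f^4-1)=2$. So its order divides $16$, and Lemma \ref{two} applies.

Finally let $\fa=\p_3^2$, so that $\Phi_2\Phi_6\Phi_{18}\mid c$. We apply Lemma \ref{build} to
\[Q=\Psi_6\,r\,\Psi_{18},\qquad g=[1,3,4,5,10].\]
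The polynomial $g$ interlaces $Q$, and it is a unit modulo $r$ and modulo $\Psi_{18}$. So $v_2$ and $v_3$ exist by (2). The groups $U_2,U_3$ have orders $6,18$ and consist of the $\pm x^j$. Since $g(1)=2$ and $Q'(1)=9$, we must show that the integral form $9\mu$ on $M_1$ represents $2$. A lift $w$ of $v_2$ has $g_w(1)\equiv g(1)\bmod3$. So the form takes some value $\equiv2\bmod3$.

If $\Psi_6$ is single, the form is $2^jz\bar z$ with $j\le2$, by (2). Then $j=1$ and we are done. The case $\Phi_6^3\mid c$ is excluded by (4) and the second paragraph of this proof.

So let $\Phi_6$ occur twice, and localize at $\p_3$. Choose $u\in N$ projecting to a generator of $S^\vee$. Then $g_u$, formed with respect to $R$, is a unit. By Euler's formula the mutually orthogonal modules $\ZZ[y]u$ and $\ZZ[y](f-f^{-1})u$ are unimodular. Their sum $\ZZ[x^{\pm1}]u$ therefore splits off. In its unimodular complement $\Phi_6$ occurs once, and the only other possible factor is $\Phi_2$. By the proof of (1), $\Phi_2$ does occur there, and the $\Phi_6$-part has level prime to $3$. Thus $\Phi_2^2\Phi_6^2\Phi_{18}\mid c$, which leaves no room for $\Phi_{12}$ or $\Phi_3\Phi_1$.

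It follows that $9\mu$ has determinant $\Delta=9$, and that all its values are $0$ or $2$ modulo $3$. In \eqref{red} we get $a\in\{2,3\}$. If $a=3$, then either $a'=4$, or $a'=3$ and $b=0$. Neither is compatible with the values modulo $3$. So $a=2$.
\end{proof}

\begin{proposition}
The condition is necessary for $d=6$.
\end{proposition}
\begin{proof}
Suppose it fails. Then $m$ is not divisible by $3,4,5,7,11$ or $13$. By (1), $c\neq\Phi_{17},\Phi_{34}$. So $m\le2$. The prime factors of $\det T$ other than $p$ divide $2$ or some $\Phi_n(\epsilon)$ with $2\le\varphi(n)\le14$, so they are at most $13$. These primes and $-1$ are squares modulo $p$. By (4), $T$ has rank at least $3$. Hence the part $c_0$ of $c$ prime to $x^2-1$ has degree at most $12$. Recall that $\fa$ has an odd number of inert factors.

If $\fa$ has a prime factor of norm greater than $13$, then $\fa=\p_{41}$ or $\p_2\p_{23}$. If $\p_{13}\mid\fa$, then $\fa/\p_{13}$ is $1$, $\p_2^2$, $\p_2\p_4$ or $\p_2\p_7$. Here $C_{14}$ has level $\p_{13}$, except possibly when $c_0=\Phi_{14}\Phi_7$ or $\Phi_{14}^2$. In these two cases $\fa=\p_{13}$, and either the level divides $2\p_{13}$ or Lemma \ref{two} applies. Table \ref{t:obs} excludes all of this.

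Otherwise $\fa$ is one of
\[\p_2,\ \p_2^3,\ \p_4,\ \p_7,\ \p_2\p_4\p_7,\ \p_4^2\p_7,\ \p_2\p_4^2,\ \p_2^3\p_4^2,\ \p_2^4\p_4,\ \p_2^4\p_7,\quad \p_2^2\p_4,\ \p_2^2\p_7,\quad \p_2^3\p_4\p_7 .\]
For the first ten, the bound $\deg c_0\le12$ puts us in the standard situation of Table \ref{t:obs}.

\smallskip
\textbf{The levels $\p_2^2\p_4$ and $\p_2^2\p_7$.} The factors of $c_0$ that lie over $\p_4$, respectively $\p_7$, have total degree $4$ or $8$. If it is $4$, use the rows with $Q=r\Psi_5$, $r\Psi_{10}$ or $r\Psi_8$. If it is $8$, the part of $c_0$ over $\p_2$ is $\Phi_6$, $\Phi_6^2$ or $\Phi_3\Phi_6$, and we use the row with $Q=r\Psi_6$. For $\Phi_6^2$ this is allowed by Lemma \ref{two}.

For $\Phi_3\Phi_6$, let $2^i$ and $2^j$ be the levels of $C_3$ and $C_6$. Equality in (2) fails for $r$, so $i\le1$ and $j\le2$. As $N$ is unimodular at $\p_2$, the sum $i+j$ is even. As $A_S$ has an element of order $4$ there, $(i,j)=(0,2)$. So $C_3$ splits off at $\p_2$, and the row applies.

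\smallskip
\textbf{The level $\p_2^3\p_4\p_7$.} Here $c_0=\Phi_3\Phi_6\Phi_8\Phi_n$ with $n=5$ or $10$, and $\fa_\rho=(R_0/\rho)$ for all $\rho\mid R_0$. By (1) for $\Psi_8$, both $\Phi_1$ and $\Phi_2$ divide $c$. So $E=\ker(f+\epsilon)$ has rank one. Put $Q=(y+2\epsilon)R_0$. Then $N_Q\supset(f-\epsilon)N^\vee$, so for $\rho\mid R_0$ the projection of $N_Q$ has level $\rho/Q$. Hence at each maximal ideal containing $R_0$ some $g_w$ is a unit. At the other maximal ideals $E$ is unimodular. So the projection of $N_Q$ to $E\otimes\QQ$ is generated by a vector of mass $1/|Q'(-2\epsilon)|$.

Take $w$ with $g_w$ a unit at $(3,y-\epsilon)$. Then $|g_w(-2\epsilon)|$ is a square and $|g_w(\epsilon)|$ is a norm from $\ZZ[\zeta_3]$. Both are $1$ modulo $3$, and $g_w(-2\epsilon)\equiv g_w(\epsilon)\bmod3$. So $Q'(-2\epsilon)$ and $Q'(\epsilon)$ have the same sign. For either $\epsilon$, counting the roots in between gives $n=10$.

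If $\epsilon=-1$, apply Lemma \ref{build} to $r\Psi_6\Psi_3\Psi_1\Psi_8$ and the interlacing polynomial $[10]\sB$. It generates $\p_4$ modulo $r$ and is a unit modulo the other factors. The $U_i$ have orders $6,6,2,8$ and consist of the $\pm x^j$. We get a crossing root.

If $\epsilon=1$, apply the lemma to $Q=\Psi_2\Psi_6\Psi_{10}\,r\,\Psi_3\Psi_8$ and $g=Q/\Psi_3-[7,9]$. The $U_i$ have orders $2,2,30,6,8$ and consist of the $\pm x^j$. We have $g(-1)=1$, and $g$ is a unit modulo every factor. Since $[1,3,7,9]$ interlaces $Q/\Psi_3$ and $Q'(-1)=4$, the quotient $g/Q'$ is positive at all roots except $\tau$. So the $v_i$ exist, and we obtain $w$. The vector $\delta=(f^3-1)w$ is killed by $Q/\Psi_3$, and with respect to this polynomial $g_\delta=[1,3,7,9]$. It is a crossing root.
\end{proof}

\section{Realized Salem numbers}\label{s:suf}

By Theorem \ref{torelli}(2) and Lemma \ref{cross}, it suffices to construct a supersingular K3 lattice with an isometry that has no crossing root and acts suitably on the discriminant group.

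\subsection*{The models}
Let $K_D$ be the binary lattice with mass form $u^2+uv+\frac{D+1}4v^2$, and $K'$ the one with mass form $2u^2+uv+2v^2$. Let $W_{15}$, $W_{20}$, $W_{25}$ be overlattices of index $3$ of $E_6^2\oplus K_{15}$, $A_2(2)\oplus K'$, $A_2\oplus A_2(5)$.

Each line of Table \ref{t:mod} gives a polynomial $R_0$ with an underlined factor, and a lattice $W$. Let $\q$ be an inert prime above $p$ of the underlined factor, containing no other factor. For each $\rho\mid R_0$ take a $\rho$-lattice of level $R_0/\rho$, multiplied by $\q$ for the underlined factor. These lattices $S$ and $C_n$ exist by Lemma \ref{level}(2). For $d=4$ we have $r=y^2-y-3$. There $\Psi_{10}(\tau)$ and $\Psi_7(\tau)$ generate inert primes of norms $4$ and $13$, and $\Psi_2(\tau)$ generates a ramified prime of norm $3$.

\begin{table}[ht]\small
\begin{tabular}[t]{cll}
\toprule
$d$&$R_0$&$W$\\
\midrule
6&$\underline r$&$E_8^2$\\
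8&$\underline r$&$E_6\oplus E_8$\\
10&$\underline r\,[12]$&$E_8$\\
12&$\underline r$&$K_7\oplus E_8$\\
14&$\underline r$&$E_8$\\
16&$\underline r$&$E_6$\\
20&$\underline r$&$K_{11}$\\
22&$\underline r$&$0$\\
10&$r\,[12,\underline{14}]$&$K_7$\\
10&$r\,[12,\underline{15}]$&$0$\\
10&$r\,[\underline{22}]$&$K_{11}$\\
12&$r\,[\underline{12}]$&$A_6$\\
18&$r\,[\underline{12}]$&$0$\\
\bottomrule
\end{tabular}\qquad
\begin{tabular}[t]{cllr}
\toprule
$d$&$R_0$&$W$&$B$\\
\midrule
4&$r\,[\underline{10}]$&$W_{15}$&25\\
4&$r\,[\underline7]$&$A_2\oplus K_7\oplus E_8$&166\\
6&$r\,[3,10,\underline5]$&$A_2\oplus W_{25}$&100\\
6&$r\,[3,10,12,\underline6]$&$A_2\oplus K'$&48\\
6&$r\,[3,5,\underline8]$&$A_2\oplus W_{20}$&56\\
6&$r\,[3,\underline{13}]$&$K_{39}$&2794\\
6&$r\,[3,5,\underline{14}]$&$K'\oplus K_7$&166\\
6&$r\,[3,\underline{22}]$&$A_2\oplus K_{11}$&1186\\
8&$r\,[\underline{11}]$&$A_2\oplus K_{11}$&1186\\
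8&$r\,[\underline{20}]$&$E_6$&149\\
\bottomrule
\end{tabular}
\medskip\caption{The models. The constant $B$ is used in \eqref{B}.}\label{t:mod}
\end{table}

Every maximal ideal $\fn$ containing two factors of $R_0$ is unramified, so units are local norms there. After completion at $\fn$, our lattices are thus isomorphic to the kernels of the $\rho$ in $\Lambda(R_0,1)$, which is unimodular at $\fn$. We glue them in the same way. What is left of the discriminant group is $O_\rho/\q$ for the underlined $\rho$, and the ramified parts $O_\rho/(x-x^{-1})$.

The ramified parts are glued to $A_W$. The following facts show that the forms match.
\begin{itemize}
\item For $C_3$ or $C_6$ of level $a$, the ramified part has a generator of mass $a/3$. For $C_5$ or $C_{10}$ of level $a\in\ZZ$, it has one of mass $2a/5$.
\item The $3$-parts of $A_2$, $K'$, $K_{39}$, $W_{15}$ have generators of mass $1/3$ modulo $\ZZ$. The $5$-parts of $K'$, $W_{20}$ have generators of mass $1/5$.
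\item The summand $A_2$ is glued to $C_3$ if $d=6$. If $d=4,8$, the $3$-part of $W$ is glued to $S$, and matches by Milgram's formula for $S$.
\item On $W_{25}$ let $f$ be minus the reflection in a minimal vector of $A_2(5)$. Its $(-1)$-eigenline on the discriminant group has a generator of mass $3/5$, and is glued to $C_{10}$.
\item The ramified part of $C_8$, of level $\p_7\q$, has signature $4$. So it is isometric to $A_{D_4}$, and $f$ acts on it with order $2$. On $W_{20}$ let $f$ be the reflection in a minimal vector of $A_2(2)$. Then its $2$-part is of the same kind.
\item After these gluings at most one pair of groups of odd prime order remains. Its signature is $0$ by Milgram's formula, so it can be glued as well.
\end{itemize}
On the other summands of $W$ let $f=\pm1$, with the sign required by the glue. We obtain a supersingular K3 lattice $N$ with $A_N=O_\rho/\q$. This is a field generated by $x$, so the characteristic polynomial of $f$ on it is irreducible.

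\subsection*{Estimates}
Suppose that $\delta$ is a crossing root of a model, with $Q$ and $g$ as in Proposition \ref{inter}. Write $\delta_n$ for its component along $C_n$, and $\mu_S$, $\mu_n$ for the masses of its components. All masses are non-negative, $\mu_S>0$, and their sum is $1$. We bound them by Lemma \ref{level}(3). From now on $\nu$ denotes the norm in that lemma for $\rho=r$.

The norm of $\rho'q_\rho(\delta)$ is estimated prime by prime. An unramified prime power $\p^a$ in the level contributes at least $\Nm\p^{-a}$. It contributes at least $\Nm\p^a$ if $\delta$ has no component in the other summands glued at $\p$. In particular $\q$ contributes at least $\Nm\q$. In the same way the ramified prime contributes at least $\Nm(y^2-4)^{-1}$, or at least $1$. For the underlined $n$ in the right half of Table \ref{t:mod} this gives
\begin{equation}\label{B}
\delta_n=0\quad\text{or}\quad\mu_n\geq(\Nm\q/B)^{2/\varphi(n)} .
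\end{equation}

A \emph{block} is a set of summands other than $S$ which are glued only to each other, to $S$, and to summands in which $\delta$ has no component. Suppose that a block is glued to $S$ at primes where $\ell^jr'q_r(\delta)$ is integral, for some prime number $\ell$. Then the mass of $\delta$ in the block lies in $\ell^{-j}\ZZ$, because the glue is isotropic.

\begin{proposition}\label{typeI}
Let $6\le d\le22$ and $d\neq18$. Suppose that \textup{(I)} holds and that $(d,p)$ is not $(6,7)$, $(8,7)$, $(20,13)$, $(20,29)$ or $(22,7)$. Then $\lambda_d$ is realized in characteristic $p$.
\end{proposition}
\begin{proof}
Use the model with $r$ underlined. An inert prime of norm $k$ contains some $\Psi_n$ with $n\mid k+1$. So those of norm at most $7$ appear in Table \ref{t:res} for $d\le10$.

For $d=6$ we get $\nu\geq9>229/27$, so $\mu_S>1$. For $d=8$, either $\delta\in S$ and $\nu\geq9>1957/256$, or $\mu_S\le1/3$ and $\nu\geq3$. Both contradict Lemma \ref{level}(3). For $d=10$ take $\q\neq\p_3$. Either $\delta\in S$ and $\nu\geq15>36497/5^5$, or $\delta$ has a nonzero component in the dual of $C_{12}\cong A_2^2$. In that case $\mu_S\le2/3$, whereas $\nu\geq5/3$ gives $\mu_S>0.67$.

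For $d\geq12$ we have $Q=r$ or $r\Psi_2$, the latter only for $d=12,16,20$, and $g\in\q$. For $d=16$, the polynomial $g=[48]$ would give a vector of mass $1/3$ in $E_6^\vee$, and there is none. By Lemma \ref{list}, the only inert primes of odd norm that must still be avoided are $\p_{25}$ for $d=12$, $\p_5$ and $\p_{13}$ for $d=14$, $\p_{19}$ for $d=16$, and $\p_{37}$ for $d=20$. The case $p=5$ is the main theorem of \cite{BG}.

There remain $(d,p)=(10,3)$, $(14,13)$, $(16,19)$, $(20,37)$. The prime to be avoided corresponds to the simple root $0$, $-3$, $-8$, $-8$ of $r$ modulo $p$. In each case $r(2)r(-2)$ is a nonzero square. The parity rule, applied to the cofactor, provides another inert prime.
\end{proof}

This settles $d=14,16,20,22$. The pairs $(6,7)$ and $(8,7)$ are realized below.

\begin{proposition}\label{mid}
The conditions are sufficient for $d=10$, $12$ and $18$.
\end{proposition}
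\begin{proof}
Let $d=10$. We may assume that (I) fails, so $p\neq3,5,13,29$. Use the model with $n=14$, $22$ or $15$ underlined. If $\delta_n=0$, then $\delta$ has no component in $W$. For $n=22$ we get $\nu\geq23$, which is too large. For $n=14,15$ the estimate in the previous proof applies, with $\p_{13}$ or $\p_{29}$ in place of $\q$. If $\delta_n\neq0$, then $g\in\q$. There is no Salem number below $\lambda_{10}$ of degree at most $22$, so $g$ has a factor $\Psi_{np^k}$ with $k\geq1$. This is impossible, as $\deg g\le10$.

Let $d=12$ or $18$, and $p\equiv11\bmod12$. Suppose first that $\delta_{12}\neq0$. Then a factor of $g$ lies in $\q$, and for reasons of degree it is not cyclotomic. For $d=18$ it must be $r_{10}$. For $d=12$ we have $\deg g\le8$, and it is one of $r_{10}$, $r_{14}$, $T_7-T_5-1$, $\sA$, $\sB$, $r_{16}$. Their resultants with $\Psi_{12}$ are $3,1,1,11,1,1$ up to sign. So $d=12$ and $\sA\mid g$, which forces $Q=r\Psi_{12}\Psi_2$. Then $g/\sA$ is a cyclotomic cubic with angles in $(30,46.1)$, $(99.4,115.6)$ and $(150,161.7)$. There is no such cubic.

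So $\delta_{12}=0$ and $g\in\p_{13}$. For $d=12$ this contradicts Lemma \ref{list}. For $d=18$ it gives $Q=r$ and $\Psi_{12}\mid g$. Then another factor of $g$ has an angle in $(105.6,116.8)$, none in $(24.4,52.1)$, and none above $141.3$. The first and last conditions leave only $\Psi_{10}$, which has the angle $36$.
\end{proof}

\begin{proposition}
The condition is sufficient for $d=8$.
\end{proposition}
\begin{proof}
By Proposition \ref{typeI} and the parity rule, we may assume $p\equiv1\bmod3$ and $p\neq19$.

\smallskip
\textbf{Condition (C$_{20}$).} Here $p\geq79$. If $\delta_{20}=0$, argue as in Proposition \ref{typeI} with $\p_{19}$ in place of $\q$. Otherwise $\mu_{20}>0.85$ by \eqref{B}, while $\nu\geq1/57$ gives $\mu_S>0.21$.

\smallskip
\textbf{Condition (C$_{11}$).} Here $\Nm\q\geq43$. If $\delta_{11}=0$, then $\nu\geq23/3>1957/256$. So $\mu_{11}>0.51$. Also $\nu\geq1/69$ gives $\mu_S>0.2$. This leaves no room for a component in $A_2^\vee$. Hence $Q\mid r\Psi_1\Psi_{11}$ and $\deg g\le9$.

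A factor of $g$ lying in $\q$ must therefore belong to a Salem number below $\lambda_8$, of degree at most $18$, and have no root below $y_0=2\cos(10\pi/11)$. In Table \ref{t:salem} only $r_{10}$, $r_{12}$ and $\sB$ qualify, and they are units modulo $\Psi_{11}$. By \cite{MRW} there are five more Salem numbers below $\lambda_8$ of degree at most $18$, with trace polynomials
\begin{gather*}
T_9-T_3-T_2-T_1-1,\qquad T_7-T_5-T_4+T_2-1,\qquad T_9-T_8-T_5+T_4-1,\\
T_5-T_3-1,\qquad T_7-T_6-T_1+1 .
\end{gather*}
Each is negative at $-2$ and positive at $y_0$, so none qualifies.

\smallskip
\textbf{Condition (C$_8$).} Here $p\geq31$, and we use a model not in the table. For a suitable sign, $\Lambda(r\Psi_{18},\pm[4,5,8,10])$ is hyperbolic, by Table \ref{t:salem}. Its discriminant group is $\ZZ/9\oplus O_r/\p_7$, with $f=-1$ on $\ZZ/9$. Its sublattice $S$ has level $\p_3\p_7$. Glue it at $\p_7$ to a lattice $C_8$ of level $\p_7\q$. Let
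\[W=\{w\in D_4:\langle w,a\rangle\in3\ZZ\},\qquad f|_W=\operatorname{diag}(-1,-1,-1,1),\]
where $a=(1,1,0,0)$ or $(2,0,0,0)$. The two choices give the two forms on $\ZZ/9$. The $2$-part of $A_W$ is $A_{D_4}$, on which $f$ has order $2$. So one choice completes the gluing. The bound \eqref{B} holds with $B=56$, so $\delta_8=0$ or $\mu_8>0.74$.

Suppose $\delta_{18}=0$. Then $(f+1)\delta_r\in S$ locally at $\p_3$, so $r'q_r(\delta)$ is integral there. If $\delta_8\neq0$, then $\nu\geq1/7$ and $\mu_S>0.36$, which is too large. If $\delta_8=0$, then $\mu_S$ is an integer, so $\delta\in S$ and $\nu\geq21$. This is impossible too.

Suppose $\delta_{18}\neq0$. By Lemma \ref{gv}, $\p_3$ contributes at least $1/9$ to each norm. Thus $\mu_{18}\geq1/3$, and so $\delta_8=0$. Then $\mu_S\in\frac19\ZZ$, and $\nu\geq7/9$ gives $\mu_S>5/9$. Hence $\mu_S=2/3$ and $Q=r\Psi_{18}$. But now $\nu\geq7/3$, which gives $\mu_S>0.74$.
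\end{proof}

\begin{proposition}
The condition is sufficient for $d=6$.
\end{proposition}
\begin{proof}
Here $\mu_S\geq3(\nu/229)^{1/3}$. In all the models below $S$ has level of norm greater than $9$, so $\delta\notin S$.

\smallskip
\textbf{The six models with $n$ underlined.} Suppose $\delta_n=0$. For $n=13,22$ we get $\nu\geq23/2$, which is too large. For $n=8,14$ all blocks have mass in $\frac12\ZZ$. So $\mu_S=1/2$ and only one block is involved. Then $\nu\geq13/8$, which gives $\mu_S>0.57$.

For $n=5$, the vector $\Psi_{10}(y)\delta_r$ lies in $S$ locally at $\p_4$, so $r'q_r(\delta)$ is integral there. The block $\{C_{10},W_{25}\}$ thus has integral mass, hence mass $0$. We are left with $\mu_S=1/2$ and $\nu\geq8$, which is impossible. For $n=6$, the same argument with $\Psi_3\Psi_{12}$ at $\p_2$ removes the block $\{C_3,C_{12},A_2\}$. It leaves $\mu_S=1/2$ and $\nu\geq4$, which is impossible as well.

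By \eqref{B}, each of these models therefore works if $\Nm\q\geq B$. For $n=14$ it is enough that $\Nm\q\geq27$. Indeed, then $\mu_{14}>0.54$, so the block $\{C_3,C_5,K'\}$ is not involved. Hence $\nu\geq8/13$ and $\mu_S>0.41$. A component in $K_7^\vee$ would add at least $1/7$. Without it, $\mu_{14}\geq(7\cdot27/166)^{1/3}>1$.

\smallskip
\textbf{A model with trivial action on $A_N$.} Let $p\equiv1\bmod15$ and $p\equiv\pm3\bmod8$. Take $R_0=r\,[3,5,6,8]$ and levels $R_0/\rho$, with no prime $\q$. Let $W$ have an orthogonal basis $e_1,\dots,e_4$ of masses $2,3,6p,5p$, on which $f$ acts by $-1,-1,1,1$. Glue $e_2/3$, $e_3/3$, $e_4/5$ to the ramified parts of $C_6$, $C_3$, $C_5$. The ramified part of $C_8$ now has signature $0$, and is generated by isotropic elements $z$ and $fz$. Put $\eta=1$ if $p\equiv3\bmod8$, and $\eta=0$ otherwise. At $2$, glue along the $f$-stable group generated by
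\[z+\tfrac14(e_1+e_3)+\tfrac\eta2e_2\qquad\text{and}\qquad\tfrac12(\eta e_1+e_2+e_4).\]
It is isotropic of order $16$. We obtain $N$ with $\sigma=1$ and $f=1$ on $A_N$.

A component of $\delta$ along $e_3$ or $e_4$ would have mass at least $p/24>1$. So we have three blocks $\{C_8,e_1\}$, $\{C_3,C_6,e_2\}$, $\{C_5\}$, with masses $\alpha\in\frac17\ZZ$, $\beta\in\frac18\ZZ$, $\gamma\in\frac12\ZZ$. The components along $e_1$ and $e_2$ are multiples of $e_1/2$ and $e_2/3$, which have masses $1/2$ and $1/3$.

If $\alpha\neq0$, then $\alpha\geq1/2$ or $\alpha=\mu_8\geq2/\sqrt{56}$. So $\alpha\geq2/7$. The element $r'q_r(\delta)$ has odd valuation at $\p_2$. If this is at least $-1$, then $\beta\in\frac12\ZZ$. If it is $-3$, then $\Psi_3\Psi_6\mid Q$, so $\mu_3\geq1/4$ and $\beta\geq3/8$. Thus at most two blocks are involved. The cases are as follows.
\begin{center}\small
\begin{tabular}{llll}
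blocks involved&$\nu\geq$&$\mu_S>$&mass of the blocks $\geq$\\
\midrule
one&$7/2$&$0.74$&$2/7$\\
$\alpha,\gamma$, or $\alpha,\beta$ with valuation $\geq-1$&$2/7$&$0.32$&$11/14$\\
$\beta,\gamma$&$7/32$&$0.29$&$7/8$\\
$\alpha,\beta$ with valuation $-3$&$1/14$&$0.2$&$2/7+3/8$
\end{tabular}
\end{center}
Only the last is possible, and only with $\mu_8=2/7$, $\mu_3=1/4$, $\mu_6=1/8$. Then $Q=r\,[3,6,8]$. These masses and the positivity of $g/Q'$ force $g(\pm1)=1$ and $g(\pm\sqrt2)=-1$. So
\[g=3-2y^2+(y^2-1)(y^2-2)h\]
with $h$ monic and quadratic. At the roots $2.115$, $-0.254$, $-1.861$ of $r$, interlacing requires $h>0.69$, $h<-1.58$, $h>1.08$. This leaves $h=y^2-2$ and $g=[7,14]$. But $g\in\p_4$ by Proposition \ref{inter}(2), a contradiction.

\smallskip
\textbf{Covering all primes.} The model $n=14$ covers all $p\neq13$ with (C$_7$). The other odd primes below $100$ are covered as follows: $13,23,37,43,53,67$ by $n=5$; $71$ by $n=6$; $79$ by $n=8$; $7$ and $29$ by $n=22$; and $11$ by $n=13$. If $p>100$ and $p\not\equiv1\bmod120$, use $n=5$, $6$, $8$ or the last model.

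Finally let $p\equiv1\bmod120$ satisfy (C$_{11}$) or (C$_{13}$). Then $\Nm\q\geq B$ in the model $n=22$ or $13$, except for $p=241$ and $p=2521$ respectively. The first of these satisfies (C$_7$) and the second (C$_{11}$).
\end{proof}

\begin{proposition}
The numbers $\lambda_2$ and $\lambda_4$ are realized in every odd characteristic.
\end{proposition}
\begin{proof}
As in \cite{Mc2,BG} we start with Kummer surfaces. For a supersingular elliptic curve $E$, the matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ realizes $\lambda_2$ on $\operatorname{Km}(E^2)$. If $j(E)=0$, then $F=\left(\begin{smallmatrix}\zeta_3&1\\1&0\end{smallmatrix}\right)$ has entropy $\log\lambda_4$. This settles $\lambda_4$ for $p\not\equiv1\bmod3$. So let $p\equiv1\bmod3$.

If $p\not\equiv1\bmod5$, use the model $n=10$, where $\Nm\q\geq19$. If $\delta_{10}\neq0$, then $\mu_{10}>0.87$, and $\nu\geq1/12$ gives $\mu_S>0.16$. So $\delta_{10}=0$. Vectors of $W_{15}^\vee$ whose class has order $3$ have mass at least $4/3$. Hence $\delta\in S$ and $\nu\geq4>13/4$, which is impossible.

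If $p\equiv1\bmod15$ and (C$_7$) holds, use the model $n=7$. Here $\Nm\q\geq181$, so $\delta_7=0$ and $\nu\geq13/3>13/4$.

In the remaining cases $p\equiv1\bmod15$ is a square modulo $7$, so $p\geq151$. We claim that there is a primitive $w\in\ZZ^3$ such that $k=w\cdot w$ satisfies
\[\left(\tfrac{-k}p\right)=-1,\qquad e:=\operatorname{lcm}(3,20k)<p .\]
For $p\equiv3\bmod4$ take $k=1$, and for $p\equiv5\bmod8$ take $k=2$. Otherwise let $\ell<\sqrt p+1$ be the least non-square modulo $p$. It is a prime, and one of $k=\ell$, $k=3\ell$ is a sum of three squares. Then $e=60\ell<p$ if $p>3720$. The smaller primes in question are $1201$, $1801$, $2521$, $3361$, and for these $\ell=11$. This proves the claim.

Now let $Y=\operatorname{Km}(E^2)$ over $\mathbb C$, with $j(E)=0$. The map $F$ acts as $-1$ on the transcendental lattice $T_Y\cong A_2(-2)$. It permutes fifteen of the exceptional curves in three cycles of length $5$. The sums over these cycles span a copy of $\ZZ^3(-10)$. The Kummer lattice is $2$-elementary, so the involution that is $-1$ on it and $1$ on its complement preserves $H^2(Y,\ZZ)$. Let $f$ be its product with $F^*$.

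Let $T$ be the primitive hull of $T_Y\oplus w^\perp$, with $w^\perp$ taken in $\ZZ^3(-10)$. Then $f=-1$ on $T$. The lattice $T$ has signature $(2,2)$, and $\det T$ is $3k$ times a square, hence a non-square modulo $p$. All masses in $T^\vee$ lie in $\frac1e\ZZ$. Scaling $T\otimes\ZZ_p$ by $p$ changes the Hasse invariant at $p$. Passing to signature $(0,4)$ changes it at infinity. So there is a negative definite lattice $T'$ that agrees with $T(p)$ at $p$ and with $T$ at all other primes.

Glue $(T^\perp,f)$ to $(T',-1)$. This gives $N$ with $\sigma=2$ and $f=-1$ on $A_N$. The component of a crossing root along $T'$ has mass in $\frac pe\ZZ$, so it vanishes. The root then lies in $T^\perp\subset\NS(Y)$ and is crossing for $F^*$. This contradicts Lemma \ref{cross}.
\end{proof}

This completes the proof of Theorem \ref{main}. For $d=10$, the prime $3$ satisfies (C$_7$) and the prime $7$ satisfies (C$_{11}$). So Theorem \ref{lehmer} follows in these characteristics.

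\appendix
\section{Realizing $\lambda_{10}$ in characteristic $2$}

Here we avoid the crystalline Torelli theorem and reduce a complex surface.

\begin{theorem}
There is a supersingular K3 surface over $\overline{\FF}_2$ with an automorphism of entropy $\log\lambda_{10}$.
\end{theorem}
\begin{proof}
\textbf{The complex surface.} Let $S$ be an $r_{10}$-lattice of level $\p_{23}$. Let $T$ and $L$ be $\Psi_{22}$-lattices of level $\p_{23}$, of signatures $(2,8)$ and $(0,10)$. They exist because the ray class group in the proof of Lemma \ref{level}(2) is trivial. As in Section \ref{s:suf}, both $S\oplus K_{11}\oplus T$ and $U\oplus L\oplus T$ glue to the K3 lattice. Here $U$ is the hyperbolic plane, and $f=-1$ on $K_{11}$.

By Lemma \ref{level}(3), $S\oplus K_{11}$ has no crossing root and $L$ has no root. Give $T$ the Hodge structure defined by an eigenvector of $f$. The complex Torelli theorem provides a K3 surface $X$ with $\NS(X)=S\oplus K_{11}$ and an automorphism $F$. The isometry $F^*$ is $f$ composed with the reflection in the root $e$ of $K_{11}$. This construction follows \cite{Mc}.

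The embedding of $T$ in the K3 lattice is unique \cite[Theorem 1.14.4]{Ni}, so the second gluing describes the same surface. It shows that $X$ has an elliptic fibration with a section and irreducible fibres. The isometry $1\oplus f^2\oplus f^2$ gives an automorphism of order $11$ that preserves the fibration and the section. It must act on the base with order $11$, and the Weierstrass coefficients are semi-invariant. As the fibres are irreducible, the equation takes the form $v^2=u^3+au+b+t^{11}$ with a smooth fibre at $t=0$; compare \cite{OZ}. Moving a point of order $3$ of this fibre to the origin, we get
\[v^2+a_1uv+a_3v=u^3+t^{11}.\]

\textbf{Reduction.} Embed a finitely generated field of definition of $X$, $F$ and $\NS(X)$ in a finite extension of $\QQ_2$. After enlarging it and rescaling, $a_1$ and $a_3$ are integral and one of them is a unit. The reduced cubic at $t=0$ is then smooth or nodal. So the reduced Weierstrass surface is smooth, also over $t=\infty$, except for at most one point of type $A_{10}$. By simultaneous resolution \cite{Ar}, after a finite extension $X$ has a smooth proper model, in algebraic spaces. Its special fibre $X_0$ is an elliptic K3 surface.

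The graph of $F$ specializes to a correspondence on $X_0$. So $F^*$ acts on $N=\NS(X_0)$ and on crystalline cohomology. On the orthogonal complement of $\NS(X)$ its characteristic polynomial is $\Phi_{22}$, which is irreducible over $\QQ_2$. This complement therefore has a single slope. Hence $X_0$ is supersingular, and $N$ has rank $22$ by \cite{ASD}. As $\det\NS(X)$ is odd, the complement $C_{22}$ of $\NS(X)$ in $N$ has level $2\p_{23}$.

\smallskip
\textbf{Positivity.} Suppose that $(N,f)$ has a crossing root. It does not lie in $\NS(X)$, so $Q=r\Psi_{22}$ or $r\Psi_{22}\Psi_2$, and $g\in(2,\Psi_{22})$. All factors of $g$ are cyclotomic, so $\Psi_{44}$ or $\Psi_{11}$ divides $g$. The first has two angles in the gap $(16.4,49.1)$. The second has one angle in this gap, and it also occupies the gap above $160.6$. Another factor must then have an angle in $(107.0,114.5)$ and none above $160.7$. This leaves $\Psi_{10}$ and $\Psi_{16}$, and both have an angle in $(16.4,49.1)$. So there is no crossing root.

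By Lemma \ref{level}(3), the only roots of $N$ orthogonal to $S$ are $\pm e$. Hence $F^*$ preserves a chamber of $N$ that contains an ample class $h$ of $X$, namely any ample class close enough to the axis. By \cite[\S4]{LM}, finitely many flops, which act on $N$ by reflections, lead to a smooth model on whose special fibre $h$ is nef. Then our chamber is the ample cone, so both $h$ and $F^*h$ are ample on the special fibre. By the theorem of Matsusaka and Mumford \cite{MaMu}, $F$ extends to this model. Its restriction to the special fibre has entropy $\log\lambda_{10}$.
\end{proof}

\end{document}
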